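\documentclass[12pt]{article}
\usepackage{cite,amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ein}{{\rm Ein}}
\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}

\begin{document}

\begin{center}
{\Large\bf Exclusive photon--induced production at the LHC:\\ proton spin and unitarity bounds on the survival factor}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We improve the differential treatment of the soft survival factor for photon--mediated processes introduced with \texttt{SuperChic 2}. Its approximate handling of the proton spin is replaced by the complete helicity amplitudes, from which we obtain the polarised photon density in impact parameter space, including the Pauli form factor, at any momentum fraction. We then derive upper and lower bounds on the survival factor which need no model of the proton opacity, only integrated $pp$ scattering observables. For the ATLAS 13 TeV muon pair selection, with dipole form factors, elastic rescattering must give a value between 0.94 and 0.965. It can account for at most about half of the difference between the bare predictions and the ATLAS central values at 7 and 13 TeV. Bounds are also given for photoproduction and for inelastic intermediate states.
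\end{abstract}

\section{Introduction}

In an exclusive photon--mediated reaction,
\begin{equation}\nonumber
pp\to p+X+p\;,
\end{equation}
one or both protons radiate a quasi--real photon, both stay intact, and only the system $X$ is produced. The photon flux is fixed by measured form factors. The remaining soft QCD input is the survival factor $\langle S^2\rangle$, the probability that the protons have no further inelastic interaction.

The central advance of the \texttt{SuperChic 2} generator of Harland--Lang, Khoze and Ryskin~\cite{SC2}, building on~\cite{KMOR,KMR}, was to include this factor differentially, at the amplitude level. Two limitations remain in that work and its successors.

The first concerns the proton spin. In~\cite{SC2} the emission amplitude is built from the square root of the spin--summed form factor $F_E$, and the magnetic term is added incoherently, without vector structure. This reproduces the bare cross section, but it assigns one spatial profile to amplitudes with different orbital angular momenta. The prescription is kept in \texttt{SuperChic 4}~\cite{SC4}, and the impact parameter calculations~\cite{Godunov,gammaUPC,Sherpa,Krishna} also transform a single form factor. Spin flip has been included numerically in momentum space, for particular processes and rescattering models~\cite{KMR,SS,LS}. However, it was noted in~\cite{libepa} that the spatial photon spectrum with the Pauli form factor had not been derived, and we know of no later derivation.

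The second is the need for a model of the opacity. This matters because the predictions lie above the ATLAS muon pair data~\cite{ATLAS7,ATLAS13}. The study closest to ours is~\cite{HKR21}, where a range of models was tried and only extreme ones approached the data. It was argued there that the finite range of QCD must limit the survival factor from below, but no inequality covering all opacities was given.

Here we address both points. For two--photon processes we write $\langle S^2\rangle=1-A/(L_1L_2)$, where $L_i$ is the usual flux logarithm for a photon of momentum fraction $\xi_i$. For light lepton pairs at 13 TeV we find
\begin{equation}\label{main}
1.04-18(\xi_1+\xi_2)\;\le\;A\;\le\;1.33\,(1.025+4\xi_1)(1.025+4\xi_2)\;,
\end{equation}
whatever the shape and phase of the elastic $pp$ amplitude. The upper limit uses only unitarity and the inelastic cross section. The derivation is analytic, apart from two constants read from a table of one explicit function. All new numbers were evaluated by hand, and the Monte Carlo results shown are quoted from the literature.

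Section~\ref{sec:spin} gives the screened amplitude with full spin dependence, and Section~\ref{sec:bounds} derives the bounds. These are applied to lepton pairs and vector mesons in Section~\ref{sec:phys}, and we conclude in Section~\ref{sec:conc}.

\section{Photon emission with proton spin}\label{sec:spin}

\subsection{Basic formalism}

As in~\cite{SC2} we use the equivalent photon approximation~\cite{Budnev}: the photons are transverse, and their virtualities and transverse momenta are neglected in the subprocess. For a photon with momentum fraction $\xi$ and transverse momentum $\bq$, emitted by a proton of mass $m$, we define
\begin{equation}
z=1-\xi\;,\qquad D=q^2+\xi^2m^2=zQ^2\;,\qquad \varepsilon^2=Q^2_{\rm min}=\xi^2m^2/z\;.
\end{equation}
The Dirac and Pauli form factors are $F_{1,2}(Q^2)$, with $G_M=F_1+F_2$ and $F_E=F_1^2+Q^2F_2^2/4m^2$.

For initial proton helicity $\lambda/2$ and photon polarisation index $i$, the non--flip and flip amplitudes are (see Appendix~\ref{app:hel})
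\begin{align}
\phi^i_{\rm nf}&=\frac1D\Big[\Big(1-\frac\xi2\Big)F_1\,q^i-\frac{i\lambda\xi}{2}\,G_M\,\epsilon^{ij}q^j\Big]\;,\label{nf}\\
\phi^i_{\rm f}&=-\frac\lambda D\Big[\frac{F_2}{2m}\,q^i\,(\bq\cdot{\bf e}_\lambda)+\frac{m\xi^2}{2}\,G_M\,e^i_\lambda\Big]\;,\label{fl}
\end{align}
where ${\bf e}_\lambda=(1,i\lambda)$. Their squares sum to $(zF_Eq^2+\xi^2G_M^2D/2)/D^2$, which is the standard flux. The number of photons is $(2\alpha/\pi)L(\xi)\,\dd\xi/\xi$, with
\begin{equation}\label{L}
L(\xi)=\int\frac{\dd^2q}{2\pi}\sum|\phi|^2=\frac12\int_{\varepsilon^2}^\infty\frac{\dd Q^2}{Q^2}\Big[z\Big(1-\frac{\varepsilon^2}{Q^2}\Big)F_E+\frac{\xi^2}{2}G_M^2\Big]\;.
\end{equation}

We now transform to the distance $\br$ between the photon and the outgoing proton, $\tilde\phi(\br)=\int\dd^2q\,e^{i\bq\cdot\br}\phi/2\pi$. In terms of $H_\ell[F]=\int_0^\infty\dd q\,q^{1+\ell}J_\ell(qr)F/D$, let
\begin{align}
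{\cal E}&=(1-\xi/2)\,H_1[F_1]\;, & {\cal M}&=(\xi/2)\,H_1[G_M]\;,\nonumber\\
h_0&=H_0\big[q^2F_2/2m+m\xi^2G_M\big]\;, & h_2&=H_2[F_2]/2m\;.\label{prof}
\end{align}
We use $2\bq\,(\bq\cdot{\bf e}_\lambda)=q^2{\bf e}_\lambda+(\bq\cdot{\bf e}_\lambda)^2{\bf e}_{-\lambda}$ and ${\bf e}_\lambda=e^{i\lambda\theta}(\hat r+i\lambda\hat\theta)$, where $\theta$ is the azimuth of $\br$. This gives
\begin{equation}\label{phir}
\tilde\phi_{\rm nf}=i\big[{\cal E}\,\hat r+i\lambda{\cal M}\,\hat\theta\big]\;,\qquad
\tilde\phi_{\rm f}=-\frac\lambda2e^{i\lambda\theta}\big[(h_0-h_2)\,\hat r+i\lambda(h_0+h_2)\,\hat\theta\big]\;.
\end{equation}
The mixed $\hat r\hat\theta$ terms of the photon density matrix cancel in the average over $\lambda$. The densities of photons polarised along and across $\br$ are therefore
\begin{equation}\label{dens}
n_\parallel={\cal E}^2+\tfrac14(h_0-h_2)^2\;,\qquad n_\perp={\cal M}^2+\tfrac14(h_0+h_2)^2\;.
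\end{equation}
We write $n=n_\parallel+n_\perp$ and $\Delta=n_\parallel-n_\perp$. By Parseval's theorem $\int\dd^2r\,n=2\pi L$.

\subsection{Soft survival effects}

Let $S(b)=1-\Gamma(b)$ be the elastic $pp$ $S$--matrix at impact parameter $b$. As in~\cite{SC2} it is taken to be independent of the proton spins, but it may be complex. Unitarity and the optical theorem give
\begin{equation}\label{unit}
G_{\rm in}(b)\equiv1-|S(b)|^2\;,\qquad0\le G_{\rm in}\le1\;,\qquad\int\dd^2b\,G_{\rm in}=\sigma_{\rm in}\;.
\end{equation}
The rescattering loop of~\cite{SC2} shifts $\bq_{1,2}\to\bq_{1,2}\pm{\bf k}$, and so acts in position space as multiplication by $S(|\br_1-\br_2|)$. For each of the sixteen proton helicity configurations the screened amplitude is
\begin{equation}\label{amp}
T({\bf p}_{1\perp},{\bf p}_{2\perp})\propto V_{ij}\int\frac{\dd^2r_1\dd^2r_2}{(2\pi)^2}\,e^{i{\bf p}_{1\perp}\cdot\br_1+i{\bf p}_{2\perp}\cdot\br_2}\,S(|\br_1-\br_2|)\,\tilde\phi^i_1(\br_1)\tilde\phi^j_2(\br_2)\;,
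\end{equation}
where $V_{ij}$ is the $\gamma\gamma\to X$ amplitude. This is fully differential in the proton momenta ${\bf p}_{i\perp}$, and the magnetic terms need no separate prescription.

We square (\ref{amp}), sum over spins and integrate over the ${\bf p}_{i\perp}$. After averaging over a common rotation of $\br_1$ and $\br_2$, two photons with linear polarisations at relative angle $\varphi$ have the cross section $\hat\sigma(1+\zeta\cos2\varphi)$, as in~\cite{Baur}. Here $\hat\sigma$ is the unpolarised cross section and $\zeta=(\hat\sigma_\parallel-\hat\sigma_\perp)/(\hat\sigma_\parallel+\hat\sigma_\perp)$. Weighting the four polarisation pairs by (\ref{dens}), we find at fixed $\xi_{1,2}$
\begin{equation}\label{S2}
\langle S^2\rangle=1-\frac{A}{L_1L_2}\;,\qquad A=A_0+\zeta A_2\;,
\end{equation}
\begin{equation}\label{A}
\{A_0,A_2\}=\int\frac{\dd^2r_1\dd^2r_2}{4\pi^2}\,G_{\rm in}(|\br_1-\br_2|)\,\big\{n_1n_2,\;\Delta_1\Delta_2\cos2(\theta_1-\theta_2)\big\}\;.
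\end{equation}
The process enters only through $\zeta$. Since $|\Delta|\le n$,
\begin{equation}\label{zeta}
(1-|\zeta|)A_0\le A\le(1+|\zeta|)A_0\;.
\end{equation}
For massless leptons $\zeta\propto{\rm Re}\,T_{++}T_{--}^*$ vanishes at leading order, so that $A=A_0$.

For a given selection on $X$ it is convenient to define
\begin{equation}\label{s0}
\sigma_0=\Big(\frac{2\alpha}{\pi}\Big)^2\int\frac{\dd\xi_1}{\xi_1}\frac{\dd\xi_2}{\xi_2}\,\hat\sigma\;,
\end{equation}
and to denote averages with this weight by $\langle\dots\rangle_0$. The absorbed cross section is then $\delta\sigma\equiv\sigma_{\rm bare}-\sigma_{\rm sc.}=\sigma_0\langle A\rangle_0$, which is free of flux logarithms.

\section{Unitarity bounds}\label{sec:bounds}

\subsection{The photon density}

The results so far hold for any form factors. From now on we take the dipole forms used in~\cite{SC2},
\begin{equation}
G_M=\mu G_D\;,\qquad F_2=\frac{\kappa\,G_D}{1+Q^2/4m^2}\;,\qquad G_D=\frac1{(1+Q^2/\Lambda^2)^2}\;,
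\end{equation}
with $\Lambda^2=0.71\,{\rm GeV}^2$, $\mu=1+\kappa=2.7928$ and $a\equiv\Lambda^2/4m^2=0.2016$. At $\xi=0$, (\ref{dens}) gives
\begin{equation}\label{n0}
n_0(r)=\frac{g_1^2}{r^2}+\frac{\kappa^2}{4m^2}\Big[\Big(\frac{g_2}{r^2}\Big)^2+\Big(\frac{\dd}{\dd r}\frac{g_2}{r}\Big)^2\Big]\;,
\end{equation}
where $g_1=rH_1[F_1]$ and $\kappa g_2=rH_1[F_2]$. Let $u=\Lambda r$, $g(u)=1-uK_1(u)$ and $g_D=g(u)-u^2K_0(u)/2$. Partial fractions then give
\begin{equation}
g_2=\frac{g_D}{1-a}-\frac{a\,g(u)-a^2g(u/\sqrt a)}{(1-a)^2}\;,\qquad g_1=\mu g_D-\kappa g_2\;.
\end{equation}
The first term of (\ref{n0}) is the Dirac spectrum of~\cite{Godunov}, and the second comes from spin flip. At $\xi=0$ the $\sqrt{F_E}$ prescription gives a density which vanishes at $r=0$, is fully polarised, and approaches $1/r^2$ exponentially. The complete density instead reaches half of its peak value at $r=0$, is unpolarised there, and has an additional tail $\kappa^2/(2m^2r^4)$.

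\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$u$&$g_1$&$g_2$&flip part of $n_0/\Lambda^2$&$n_0/\Lambda^2$&$n_0/w$\\ \hline
0&0&0&0.0451&0.0451&0.406\\
0.5&0.0773&0.0445&0.0375&0.0614&0.560\\
1&0.2406&0.1580&0.0245&0.0824&0.783\\
1.5&0.4150&0.3035&0.0146&0.0911&0.927\\
2&0.5674&0.4507&0.0088&0.0892&0.995\\
2.5&0.6889&0.5822&0.0056&0.0816&1.018\\
3&0.7807&0.6911&0.0039&0.0716&1.020\\
3.5&0.8477&0.7767&0.0029&0.0616&1.014\\
4&0.8956&0.8414&0.0022&0.0523&1.007\\
5&0.9522&0.9233&0.0013&0.0376&1.002\\
6&0.9788&0.9644&0.0008&0.0274&1.005\\
7&0.9908&0.9840&0.0005&0.0205&1.009\\
8&0.9961&0.9930&0.0003&0.0158&1.012\\ \hline
\end{tabular}
\caption{The photon density (\ref{n0}) and its ratio to the function (\ref{w}).}\label{tab:n}
\end{center}
\end{table}

In Table~\ref{tab:n} we compare $n_0$ with
\begin{equation}\label{w}
w(r)=\frac{1-e^{-r^2/R^2}}{r^2}=\frac1{R^2}\int_0^1\dd t\,e^{-tr^2/R^2}\;,\qquad R=\frac3\Lambda\;.
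\end{equation}
The ratio is below unity only for $u\lesssim2.1$, and has a broad maximum of 1.02 near $u=2.8$. For $u>8$ it exceeds unity because of the flip tail, and is less than $(1+2\kappa^2a/u^2)/(1-e^{-u^2/9})<1.022$. For the deficit $d=\max(w-n_0,0)$, Simpson's rule gives $\int r\,\dd r\,d=0.031$. Rounding upwards, we take
\begin{equation}\label{num}
n_0\le1.025\,w\;,\qquad\int_0^\infty r\,\dd r\,d(r)\le0.032\;.
\end{equation}
These two constants are numerical evaluations, and are the only such input to the inequalities below. As a check on the table, its flip column and tail integrate to 0.093, while the $F_2^2$ term of (\ref{L}) gives 0.092.

Appendix~\ref{app:xi} extends (\ref{num}) to finite $\xi$:
\begin{align}
n(r)&\le C\,w(r)\;,\qquad C=1.025+4\xi\;, &&0<\xi<1\;,\label{up}\\
n(r)&\ge z^2w(r)-z\,d(\sqrt z\,r)-1.013\,m\xi/r\;, &&0<\xi\le0.3\;.\label{low}
\end{align}

We also need the total flux. Define $I=\int_{\varepsilon^2}^\infty(\dd Q^2/Q^2)(1-\varepsilon^2/Q^2)F_E$. Since $F_E\le1$, the sum $I+\ln(\varepsilon^2/\Lambda^2)$ increases with $\varepsilon$. Its limit at $\varepsilon=0$ is
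\begin{equation}\nonumber
-\frac{17}{6}+(\mu^2-1)\,a\int_0^\infty\frac{\dd y}{(1+ay)(1+y)^4}=-2.413\;.
\end{equation}
It follows that
\begin{equation}\label{Llow}
L\ge z\ln(q_0/\varepsilon)\;,\qquad q_0=0.252\ {\rm GeV}\;,
\end{equation}
with equality up to terms of order $\xi^2\ln\xi$.

\subsection{Elastic rescattering}

The convolution of $w$ with itself follows from the Gaussian form (\ref{w}):
\begin{equation}\label{chi}
(w*w)(b)=\frac{\pi}{R^2}\,\chi\Big(\frac{b^2}{R^2}\Big)\;,\qquad
\chi(v)=\int_0^1\!\!\int_0^1\frac{\dd t_1\dd t_2}{t_1+t_2}\exp\Big(-\frac{v\,t_1t_2}{t_1+t_2}\Big)\;.
\end{equation}
The function $\chi$ is positive, decreasing and convex, with $\chi(0)=2\ln2$. Expanding the exponential gives
\begin{equation}\label{X}
\Phi(v)\equiv\int_0^v\chi=\sum_{k\ge1}\frac{2(-1)^{k-1}v^k}{k\,k!}\Big(\ln2-\sum_{j=1}^{k-1}\frac{1}{j\,2^j}\Big)\;.
\end{equation}
In what follows we set $v=\sigma_{\rm in}/\pi R^2$, where $\pi R^2=15.5$ mb.

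For the upper bound we use the `bathtub' principle~\cite{LL}. Let $f$ decrease with the distance from some point. Let $\Theta$ be the indicator function of the disc of area $\sigma_{\rm in}$ about that point, and $f_0$ the value of $f$ on its edge. By (\ref{unit}), $(G_{\rm in}-\Theta)(f-f_0)\le0$ everywhere, and $G_{\rm in}-\Theta$ integrates to zero. Hence
\begin{equation}\label{bath}
\int\dd^2b\,G_{\rm in}f\le\int\dd^2b\,\Theta f\;.
\end{equation}
Inserting (\ref{up}) in (\ref{A}) and taking $f=w*w$, we obtain
\begin{equation}\label{Aup}
\boxed{\;A_0\le\tfrac14\,C_1C_2\,\Phi(v)\;}
\end{equation}
Taking $f$ to be $w$, centred at any point $\br'$, gives instead
\begin{equation}\label{ein}
\int\dd^2r\,G_{\rm in}(|\br-\br'|)\,w(r)\le\pi\,\Ein(v)\;,\qquad\Ein(v)=\int_0^v\frac{1-e^{-t}}{t}\,\dd t\;.
\end{equation}

A lower bound needs the range of $G_{\rm in}$, which is also constrained by data. We have $G_{\rm in}=2\,{\rm Re}\,\Gamma-|\Gamma|^2$ and $2\int\dd^2b\,b^2\,{\rm Re}\,\Gamma=2B\sigma_{\rm tot}$, where $B$ is the forward slope of the squared absorptive amplitude. In two dimensions the uncertainty relation reads $\int b^2|\Gamma|^2\int|\nabla\Gamma|^2\ge(\int|\Gamma|^2)^2$. Here $\int|\Gamma|^2=\sigma_{\rm el}$ and $\int|\nabla\Gamma|^2=\sigma_{\rm el}\langle|t|\rangle$, with $\langle|t|\rangle$ the mean squared momentum transfer in elastic scattering. Therefore
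\begin{equation}\label{vbar}
\frac{1}{\sigma_{\rm in}R^2}\int\dd^2b\,b^2G_{\rm in}\le\bar v\equiv\frac{2B\sigma_{\rm tot}-\sigma_{\rm el}/\langle|t|\rangle}{\sigma_{\rm in}R^2}\;.
\end{equation}

Now write (\ref{low}) as $n_i\ge z_i^2w-s_i$, with $s_i\ge0$. Since also $n_i\ge0$,
\begin{equation}
n_1n_2\ge z_1^2z_2^2\,w(r_1)w(r_2)-s_1(r_1)\,w(r_2)-w(r_1)\,s_2(r_2)\;.
\end{equation}
We insert this in (\ref{A}) and bound the three types of term.
\begin{itemize}
\item As $\chi$ is convex and decreasing, Jensen's inequality and (\ref{vbar}) show that the first term contributes at least $z_1^2z_2^2\,v\chi(\bar v)/4$.
\item By (\ref{num}) and (\ref{ein}), the $d$ term of each $s_i$ removes at most $0.016\,\Ein(v)$.
\item Both $w$ and $1/r$ are positive superpositions of Gaussians, so their convolution is largest at the origin, where it equals $2\pi^{3/2}/R$. The $1/r$ term of $s_i$ thus removes at most $1.013\,(\sqrt\pi/2)\,mR\,v\,\xi_i<3v\xi_i$.
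\end{itemize}
The result is
\begin{equation}\label{Alow}
\boxed{\;A_0\ge\frac v4\Big[z_1^2z_2^2\,\chi(\bar v)-12(\xi_1+\xi_2)\Big]-0.032\,\Ein(v)\;}
\end{equation}
This holds for all $\xi_i$, because the right--hand side is negative if either exceeds 0.3.

Little can be gained on (\ref{Aup}) from $\sigma_{\rm in}$ alone. For a black disc the same steps give $A_0\ge\Phi(v)/4-0.032\,\Ein(v)$ as $\xi_i\to0$, which at LHC energies is about 90\% of the upper limit.

\subsection{Inelastic intermediate states}

In a multi--channel model~\cite{GW} whose eigenstates share the same electromagnetic form factors, photon emission does not excite the proton. Only the elastic $S(b)$ then enters, and the bounds apply unchanged for any number of channels. More generally, a proton may be excited by the emission and de--excited by the rescattering.

Let $\Psi_0(b)$ be the bare amplitude with both protons intact, and $\Psi_*(b)$ that with one or both in a given set of diffractive states. Their norms include all variables other than $b$, so that $\int\dd^2b\,\|\Psi_0\|^2=\sigma_{\rm bare}$ and $\int\dd^2b\,\|\Psi_*\|^2\equiv\sigma_*$. The exclusive amplitude is $S\Psi_0+\sum_nS_{0n}\Psi_{*n}$, with the transitions $S_{0n}$ again independent of spin.

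By time reversal, $G_{\rm dif}=\sum_n|S_{0n}|^2$ integrates to the cross section $\sigma_{\rm dif}$ for soft diffraction into these states. The Cauchy--Schwarz inequality and $|S|\le1$ show that the squared amplitude is at least
\begin{equation}\nonumber
|S|^2\|\Psi_0\|^2-2\,\|\Psi_0\|\sqrt{G_{\rm dif}}\,\|\Psi_*\|\;.
\end{equation}
For $\zeta=0$, (\ref{up}) and (\ref{chi}) give $\|\Psi_0\|^2\le\sigma_0\langle C_1C_2\rangle_0\ln2/(2\pi R^2)$ at every $b$. Applying Cauchy--Schwarz once more, to the $b$ integral, the absorption beyond $\delta\sigma$ obeys
\begin{equation}\label{inel}
\delta\sigma_*\le\Big[2\ln2\;\frac{\sigma_{\rm dif}}{\pi R^2}\,\langle C_1C_2\rangle_0\,\sigma_0\,\sigma_*\Big]^{1/2}\;.
\end{equation}

\section{Physics processes}\label{sec:phys}

The soft inputs are listed in Table~\ref{tab:in}, with cross sections from TOTEM~\cite{TOTEM7,TOTEM13}. The measured diffraction cones are close to exponential, with slopes of 19.9 and $20.4\,{\rm GeV}^{-2}$, so that $\langle|t|\rangle\approx0.05\,{\rm GeV}^2$. To allow for curvature and for the real part we adopt $B=21\,{\rm GeV}^{-2}$ and $\langle|t|\rangle=0.055\,{\rm GeV}^2$. Both choices weaken the lower bound, and neither enters the upper one. As $\Phi$ is concave, the $\sim2\%$ error on $\sigma_{\rm in}$ changes the upper bound by no larger a fraction. The second row of the table gives (\ref{main}).

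\begin{table}[h]
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$\sqrt s$&$\sigma_{\rm tot},\sigma_{\rm el},\sigma_{\rm in}$ (mb)&$v$&$\bar v$&$\chi(\bar v)$&$\Ein(v)$&$\Phi(v)/4$&lower limit on $A_0$\\ \hline
7 TeV&98.0, 25.1, 72.9&4.70&3.96&0.875&2.127&1.241&$0.96-17(\xi_1+\xi_2)$\\
13 TeV&110.6, 31.0, 79.5&5.13&4.05&0.868&2.213&1.326&$1.04-18(\xi_1+\xi_2)$\\ \hline
\end{tabular}
\caption{Inputs to (\ref{Aup}) and (\ref{Alow}). The last column uses $z_1^2z_2^2\ge1-2(\xi_1+\xi_2)$.}\label{tab:in}
\end{center}
\end{table}

\subsection{Exclusive lepton pair production}

For a pair of mass 20 GeV at central rapidity and $\sqrt s=13$ TeV we have $L_{1,2}=5.15$, and (\ref{main}) gives
\begin{equation}
0.946\le\langle S^2\rangle\le0.963\;.
\end{equation}

Fiducial cross sections can also be treated directly. Let the lepton rapidities satisfy $|y_{3,4}|<Y$, and set $x=|y_3-y_4|/2$, so that $M_X=2p_\perp\cosh x$. With $\dd\hat\sigma/\dd\hat t=4\pi\alpha^2\cosh2x/M_X^4$, (\ref{s0}) becomes
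\begin{equation}\label{s0l}
\sigma_0=\frac{32\alpha^4}{\pi}\int_0^Y\dd x\,(Y-x)(2-{\rm sech}^2x)\int\frac{\dd M_X^2}{M_X^4}\;.
\end{equation}
For a single cut $p_\perp>p_0$ this is
\begin{equation}
\sigma_0=\frac{8\alpha^4}{\pi p_0^2}\Big[\frac43\ln\cosh Y-\frac16\tanh^2Y\Big]\;.
\end{equation}
With this weight $p_\perp$ is independent of the rapidities and has mean $2p_0$, and the distribution of each lepton falls with $|y|$. Since $\xi_1+\xi_2=2p_\perp(\cosh y_3+\cosh y_4)/\sqrt s$,
\begin{equation}\label{xiav}
\langle\xi_1+\xi_2\rangle_0\le\frac{8p_0}{\sqrt s}\,\frac{\sinh Y}{Y}\;.
\end{equation}
Cutting off $p_\perp$ at $\sqrt s/2$, and using $\langle\cosh^2x\rangle_0<2$ for $Y\le2.5$, we also have $\langle\xi_1\xi_2\rangle_0\le(8p_0^2/s)\ln(s/4p_0^2)$. This is below $2\times10^{-4}$ in all cases considered.

The ATLAS 7 TeV muon selection has $p_0=10$ GeV and $Y=2.4$. At 13 TeV, with the same $Y$, it has $p_0=6$ GeV for $12<M_X<30$ GeV and $p_0=10$ GeV for $30<M_X<70$ GeV. For these two regions (\ref{s0l}) gives $\sigma_0=0.1185+0.0300$ pb. They make up a fraction 0.895 of the region $p_\perp>6$ GeV, so (\ref{xiav}) applies after division by this fraction.

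\begin{table}[h]
\begin{center}\small
\begin{tabular}{|l|c|c|c|}
\hline
&13 TeV, $p_\perp>5$ GeV,&ATLAS&ATLAS\\
&$|\eta|<2.5$&7 TeV&13 TeV\\ \hline
$\sigma_0$&0.254&0.0598&0.1485\\
limit on $\langle\xi_1+\xi_2\rangle_0$&0.0075&0.0261&0.0095\\
allowed $\delta\sigma$&0.229--0.365&0.030--0.087&0.129--0.216\\
allowed $\langle S^2\rangle$&0.941--0.964&0.891--0.963&0.940--0.964\\ \hline
$\sigma_{\rm bare}$, \texttt{SuperChic}&6.24&0.798&3.58\\
$\delta\sigma$, \texttt{SuperChic}&0.25&0.056&0.15\\
$\sigma_{\rm bare}-\sigma_{\rm data}$&--&$0.170\pm0.038$&$0.46\pm0.16$\\ \hline
\end{tabular}
\caption{Bounds for exclusive muon pair production, with cross sections in pb. The \texttt{SuperChic} values are from~\cite{SC2} in the first column and from~\cite{HKR21} in the others. The latter use fitted form factors; the dipole value of $\sigma_{\rm bare}$ at 7 TeV is 0.795 pb~\cite{SC2}. The data are from~\cite{ATLAS7,ATLAS13}.}\label{tab:ll}
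\end{center}
\end{table}

The results are shown in Table~\ref{tab:ll}. All three \texttt{SuperChic} values fall inside the allowed ranges. At 13 TeV these ranges fix the screened cross section to better than $\pm1.5\%$ for a given bare one.

The ATLAS central values require about twice the largest possible absorption. Even at the upper limits, the predictions exceed the data by $2.2\sigma$ at 7 TeV and $1.5\sigma$ at 13 TeV. To reach the central values, (\ref{Aup}) requires $\Phi\ge9.7$ and $11.3$ respectively. Since $\Phi'=\chi<0.88$ in this region, this means $\sigma_{\rm in}>150$ mb at either energy. Refining the opacity at large $b$, one of the possibilities raised in~\cite{SC2}, therefore cannot reproduce the central values.

Inelastic intermediate states are constrained, but not excluded. To supply the remaining 0.083 pb at 7 TeV, (\ref{inel}) requires $\sigma_{\rm dif}\,\sigma_*/\sigma_{\rm bare}>1.3$ mb. QED radiation, which also lowers the fiducial cross sections~\cite{Sherpa}, is a separate effect and is not included here.

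\subsection{Vector meson photoproduction}

For photoproduction, $V_{ij}\tilde\phi_2^j$ in (\ref{amp}) is replaced by the $\gamma p\to Vp$ amplitude at impact parameter $\br_2$. As in~\cite{SC2} we assume $s$--channel helicity conservation and neglect the interference between emission from the two protons. The absorbed fraction is then an average over $\br_2$, with positive weight, of $\int\dd^2r_1\,G_{\rm in}\,n(r_1)/2\pi L$. From (\ref{up}) and (\ref{ein}),
\begin{equation}\label{photo}
\langle S^2\rangle\ge1-\frac{C\,\Ein(v)}{2L(\xi)}\;.
\end{equation}
This is independent of both the opacity and the $t$--dependence of the subprocess. For $J/\psi$ production at 13 TeV, (\ref{Llow}) gives $\langle S^2\rangle\ge0.83$ at $y_\psi=0$, and $\langle S^2\rangle\ge0.81$ throughout $|y_\psi|<1$. The model value for central production in~\cite{SC2} is 0.87.

\section{Summary and outlook}\label{sec:conc}

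We have given the screened amplitude (\ref{amp}) and the photon densities (\ref{dens}) with the proton spin treated exactly, at all momentum fractions. They replace the $\sqrt{F_E}$ and magnetic prescriptions of~\cite{SC2,SC4} and add no parameters.

We have also shown that the two--photon survival factor, at each mass and rapidity of the central system, is confined by (\ref{zeta}), (\ref{Aup}) and (\ref{Alow}), and that photoproduction obeys (\ref{photo}). The insensitivity seen in the model variations of~\cite{HKR21} thus becomes a statement about every unitary elastic amplitude with the measured integrated observables.

The bounds assume spin--independent rescattering and apply after integration over the proton transverse momenta. They are tightest for $\zeta=0$, and their constants refer to dipole form factors. We have obtained no corresponding result for QCD--induced production, where the survival factor is small and depends on the detailed opacity. A Monte Carlo implementation of (\ref{amp}) would be needed to quantify the effect of spin flip on tagged proton distributions.

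\appendix

\section{Photon emission: helicity amplitudes}\label{app:hel}

We take $p^+=1$, ${\bf p}_\perp=0$ for the incoming proton, and $p'^+=z$, ${\bf p}'_\perp=-\bq$ for the outgoing one. By the Gordon identity the current is
\begin{equation}
J^\mu=G_M\,\bar u'\gamma^\mu u-\frac{F_2}{2m}(p+p')^\mu\,\bar u'u\;.
\end{equation}
Gauge invariance of the subprocess lets us use $\bar J^\mu=J^\mu-q^\mu J^+/\xi$ instead. Its plus component vanishes, and its minus component describes the longitudinal photon, which is dropped. The same subtraction turns $(p+p')^i$ into $-2q^i/\xi$. The light--front spinor products are~\cite{LB}
\begin{center}
\begin{tabular}{c|ccc}
&$\sqrt z\,\bar u'\gamma^+u$&$\sqrt z\,\bar u'\gamma^iu$&$\sqrt z\,\bar u'u$\\ \hline
non--flip&$2z$&$-(q^i-i\lambda\epsilon^{ij}q^j)$&$m(2-\xi)$\\
flip&$0$&$\lambda m\xi\,e^i_\lambda$&$\lambda\,\bq\cdot{\bf e}_\lambda$
\end{tabular}
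\end{center}
Substitution gives $\bar J^i/Q^2=-(2\sqrt z/\xi)\,\phi^i$, with $\phi^i$ as in (\ref{nf}) and (\ref{fl}). The prefactor is independent of $\bq$, and so factors out of the rescattering loop. As a check,
\begin{align}
D^2\sum|\phi|^2&=\Big(1-\frac\xi2\Big)^2F_1^2q^2+\frac{\xi^2}{4}G_M^2q^2+\frac{F_2^2q^4}{4m^2}+\frac{\xi^2}{2}F_2G_Mq^2+\frac{m^2\xi^4}{2}G_M^2\nonumber\\
&=zF_Eq^2+\tfrac12\xi^2G_M^2D\;,
\end{align}
where we used $F_1=G_M-F_2$. This agrees with~\cite{Budnev}.

\section{Photon density: finite momentum fraction}\label{app:xi}

Set $q=\sqrt z\,k$ and $\rho=\sqrt z\,r$, so that $Q^2=k^2+\varepsilon^2$. Define $\hat H_\ell[F]=\int\dd k\,k^{1+\ell}J_\ell(k\rho)F/Q^2$ and
\begin{equation}
\hat e=\hat H_1[F_1]\;,\quad\hat h_0=\frac{\hat H_0[Q^2F_2]}{2m}\;,\quad\hat h_2=\frac{\hat H_2[F_2]}{2m}\;,\quad N=\hat H_0\big[F_1+\tfrac12F_2\big]\;.
\end{equation}
Then (\ref{prof}) becomes
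\begin{equation}\label{scal}
{\cal E}=\Big(1-\frac\xi2\Big)\sqrt z\,\hat e\;,\quad{\cal M}=\frac\xi2\sqrt z\,\hat H_1[G_M]\;,\quad h_0=z\hat h_0+m\xi^2N\;,\quad h_2=z\hat h_2\;.
\end{equation}
The combination $\hat n=\hat e^2+(\hat h_0^2+\hat h_2^2)/2$ equals $n_0(\rho)$ at $\varepsilon=0$.

Each form factor can be written as $\int_0^\infty\dd t\,\omega(t)e^{-tQ^2}$ with $\omega\ge0$. For $G_D$ the weight is $\omega_D=\Lambda^4te^{-\Lambda^2t}$. For $F_2/\kappa$ it is the convolution $\omega_2$ of $\omega_D$ with $4m^2e^{-4m^2t}$, which obeys $\omega_2\le\omega_D/(1-a)$. For $F_1$ it is $\omega_1=\mu\omega_D-\kappa\omega_2$, which is positive because $\mu>\kappa/(1-a)$. With $W(t)=\int_0^t\omega$, so that $0\le W\le F(0)$,
\begin{equation}\label{pt}
\hat H_\ell[F]=\int_0^\infty\dd t\,W(t)\,\frac{\rho^\ell}{(2t)^{\ell+1}}\,e^{-t\varepsilon^2-\rho^2/4t}\;.
\end{equation}
For $W=1$ this is $\varepsilon^\ell K_\ell(\varepsilon\rho)$, and for $\hat h_0$ it holds with $\omega$ in place of $W$. All of these transforms are therefore positive and decrease with $\varepsilon$, so that $\hat n\le n_0(\rho)$. In addition $W_2\le W_D$ implies $W_1\ge W_D$, and hence $\hat H_1[G_M]\le\mu\hat e$.

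We first derive the upper bound. For the non--flip terms we use $(1-\xi/2)^2+\mu^2\xi^2/4\le1+1.2\,\xi$. For the flip term, convexity with weights $z$ and $\xi$ gives $h_0^2\le z\hat h_0^2+\xi z\varepsilon^2N^2$. Thus
\begin{equation}\label{b1}
n(r)\le z\big[(1+1.2\,\xi)\,n_0(\rho)+\tfrac12\xi\,\varepsilon^2N^2\big]\;.
\end{equation}
Since $xK_0(x)\le0.467$, (\ref{pt}) gives $\varepsilon\rho N\le0.467\,(1+\kappa/2)<0.89$. Also, $N$ is largest at $\rho=0$ and $F_1+F_2/2\le\mu G_D$. With $y=\varepsilon^2/\Lambda^2$ this gives
\begin{equation}
\varepsilon N\le\mu\Lambda\,\frac{\sqrt y}{2}\Big[\ln\Big(1+\frac1y\Big)-\frac1{1+y}\Big]<0.24\,\mu\Lambda\;,
\end{equation}
the maximum being at $y\approx0.075$. Together these imply $\frac12\varepsilon^2N^2\le2.5/(\rho^2+R^2)\le2.5\,w(\rho)$. Inserting this and (\ref{num}) in (\ref{b1}), and using $z\,w(\sqrt z\,r)\le w(r)$, we obtain (\ref{up}).

For the lower bound, (\ref{scal}) and $(1-\xi/2)^2\ge z$ give $n\ge z^2\hat n$. From (\ref{pt}), the amounts by which the amplitudes fall below their values at $\varepsilon=0$ obey
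\begin{equation}
\delta\hat e\le\frac1\rho\int_0^{\varepsilon\rho}\!\dd x\,xK_0(x)\le0.467\,\varepsilon\;,\qquad
\delta\hat h_2\le\frac{\kappa}{2m\rho^2}\int_0^{\varepsilon\rho}\!\dd x\,x^2K_1(x)\le\frac{\kappa\varepsilon^2}{4m}\;.
\end{equation}
The change in $\hat h_0$ is largest at $\rho=0$, where it is $\int_0^{\varepsilon^2}\dd Q^2F_2/4m\le\kappa\varepsilon^2/4m$. For $\xi\le0.3$ the triangle inequality then gives $\sqrt{\hat n}\ge\sqrt{n_0}-\varepsilon/2$, and so $\hat n\ge n_0-\varepsilon\sqrt{n_0}$. Finally, $n_0(\rho)\ge w(r)-d(\rho)$ and $\sqrt{n_0(\rho)}\le1.013/\rho$, which yields (\ref{low}).

\end{document}
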